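\documentclass[10pt]{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\modA}{\opname{mod}A}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\Fac}{\opname{Fac}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\tors}[1]{\langle #1\rangle_{\rm tors}}
\newcommand{\PP}{\mathsf P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
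\newcommand{\tx}{\widetilde{\bf x}}

\begin{document}

\title[Newton polytopes determine cluster monomials and $\tau$-rigid modules]{Short proofs that Newton polytopes determine\\ cluster monomials and $\tau$-rigid modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao showed that a cluster monomial in non-initial variables of a skew-symmetrizable cluster algebra is determined by the Newton polytope of its $F$-polynomial, and that $\tau$-rigid modules and left finite multi-semibricks are determined by their Newton polytopes. We give short proofs of all three theorems. For cluster algebras we read the $g$-vector off the polytope, using initial forms and a compatible Poisson bracket. For modules the main step is the nilpotency of the radical of an endomorphism ring. Sign-coherence, Laurent positivity, Bongartz completions, $F$-invariants and mutation of $\tau$-tilting pairs are not used.
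\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ02} are commutative rings built from an initial seed $({\bf x},B)$ by repeated mutation. Every seed contributes a \emph{cluster} of $n$ \emph{cluster variables}, and a product of variables taken from one cluster is a \emph{cluster monomial}. By \cite{FZ07}, a cluster monomial $u$ is encoded by its \emph{$g$-vector} ${\bf g}_u\in\ZZ^n$ and its \emph{$F$-polynomial} $F_u\in\ZZ[y_1,\ldots,y_n]$:
\[u={\bf x}^{{\bf g}_u}F_u(\hat y_1,\ldots,\hat y_n).\]
In the $\tau$-tilting theory of Adachi, Iyama and Reiten \cite{AIR14}, the cluster monomials that involve no initial variable have the $\tau$-rigid modules as their counterpart. Both kinds of objects carry a polytope. From now on $A$ is a finite dimensional basic algebra over an algebraically closed field, and $\modA$ is its category of finite dimensional modules.

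\begin{definition}[Newton polytopes]
For a non-zero Laurent polynomial $F$, let $\PP(F)$ be the convex hull of the exponent vectors of its terms. For $M\in\modA$, let $\PP(M)$ be the convex hull of the dimension vectors $\udim X$, where $X$ runs through the quotients of $M$.
\end{definition}

Fei \cite{Fei23} showed that $\PP(M)$ is also the Newton polytope of the $F$-polynomial of $M$. Cao, Keller and Qin \cite{CKQ24} showed that a cluster monomial in non-initial variables can be recovered from its $F$-polynomial. Cao then proved that the polytope alone suffices, first for indecomposable $\tau$-rigid modules and left finite bricks \cite{Cao25}, and later in the generality stated below \cite{Cao26a}.

\begin{definition}[$\tau$-rigid module, multi-semibrick, left finite module]
Let $M\in\modA$, and let $\tau$ be the Auslander--Reiten translation. We say that $M$ is
\begin{itemize}
\item[(i)] \emph{$\tau$-rigid} if $\Hom_A(M,\tau M)=0$;
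\item[(ii)] a \emph{multi-semibrick} if its indecomposable summands are bricks (their non-zero endomorphisms are invertible) and there is no non-zero map between two non-isomorphic ones;
\item[(iii)] \emph{left finite} if the torsion class $\tors M$ that it generates is functorially finite.
\end{itemize}
\end{definition}

Our purpose is to give simpler proofs of the three main theorems of \cite{Cao26a}.

\begin{theorem}\label{thm:A}
In a skew-symmetrizable cluster algebra with a fixed initial seed, two cluster monomials $u,v$ in non-initial cluster variables are equal whenever $\PP(F_u)=\PP(F_v)$.
\end{theorem}

\begin{theorem}\label{thm:B}
Two $\tau$-rigid modules $U,V\in\modA$ are isomorphic whenever $\PP(U)=\PP(V)$.
\end{theorem}

\begin{theorem}\label{thm:C}
Two left finite multi-semibricks $U,V\in\modA$ are isomorphic whenever $\PP(U)=\PP(V)$.
\end{theorem}

In \cite{Cao26a}, Theorems \ref{thm:A} and \ref{thm:B} are proved by removing one common factor at a time. The factor is found by mutating a left Bongartz completion, and its multiplicity is measured by a partial $F$-invariant. For cluster algebras this rests on sign-coherence and tropical duality \cite{GHKK18,NZ12}, on the existence of Bongartz completions \cite{CGY23}, and on the criterion for compatibility in terms of the $F$-invariant \cite{Cao23}. For modules it rests on the mutation theory of \cite{AIR14} and on $F$-polynomials of modules, and Theorem \ref{thm:C} also uses the brick labeling of \cite{Asa20}. We need none of these. The arguments run as follows.
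\begin{itemize}
\item[(i)] Fix $k$, and grade the Laurent ring so that the monomials of degree zero are the powers of $\hat y_k$. An induction on mutations shows that the initial form of any cluster monomial is a Laurent monomial in the initial extended cluster or in its $k$-th neighbor.
\item[(ii)] It follows that the $k$-th entry of the denominator vector of $u$ is the length of a specified face of $\PP(F_u)$ parallel to the $k$-th axis. This gives a formula for ${\bf g}_u$ in terms of the polytope, and Theorem \ref{thm:A} follows.
\item[(iii)] For Theorem \ref{thm:B}, we cancel all common summands at once. The two remaining modules generate each other through radical maps, so they vanish.
\item[(iv)] For Theorem \ref{thm:C}, the two modules generate the same torsion class. An indecomposable Ext-projective of this class maps to at most one of their bricks, so the multiplicities can be read from the dimension vector.
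\end{itemize}
The only results used without proof are the classical ones listed in Theorems \ref{thm:cluster-facts} and \ref{thm:module-facts}. Sections \ref{sec:cluster} and \ref{sec:modules} are independent of each other.

\begin{remark}[Relation to earlier work]
Recovering ${\bf g}_u$ from $F_u$ through the denominator vector is an idea of \cite[Section 7]{FZ07}. It was conjectured there that the denominators are given by the degrees of $F_u$, which is false in general \cite{FK10}. The work closest to (ii) is that of Li and Pan \cite[Section 5]{LP22}. Using their recursive construction of the polytopes, they relate edges parallel to the $k$-th axis to exponents of $x_k$, and pass from $F$-polynomials to denominator vectors and $g$-vectors. Proposition \ref{pro:g} should be seen as a variant of their results; our contribution to it is the short proof through Lemma \ref{lem:initial}. Four auxiliary statements are known, and we reprove them to keep the paper self-contained. Lemma \ref{lem:denominator} is the positivity of denominator vectors \cite{CL20}, proved here in the manner of \cite{GLS13,CKQ24}. Lemma \ref{lem:tropical} and its proof are from \cite{Cao26b}. Lemma \ref{lem:fac} is from \cite{Cao25}, where it is deduced from \cite{Asa21}. Lemma \ref{lem:brick} is from \cite{Asa20}. Cancellation of Minkowski summands is used in \cite{Cao26a} as well.
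\end{remark}

\section{Preliminaries on polytopes and cluster algebras}

We write $[1,n]=\{1,\ldots,n\}$ and $[a]_+=\max\{a,0\}$, and ${\bf e}_1,\ldots,{\bf e}_n$ is the standard basis of $\RR^n$.

\subsection{Polytopes and Minkowski sums}\label{sec:polytopes}
A polytope $\PP$ is determined by its support function ${\bf r}\mapsto\max_{{\bf a}\in\PP}\langle{\bf a},{\bf r}\rangle$. The support function of a Minkowski sum is the sum of the support functions. Hence $\PP_1+\mathsf Q=\PP_2+\mathsf Q$ implies $\PP_1=\PP_2$.

\subsection{Cluster algebras with principal coefficients}
Let $B=(b_{ij})$ be an $n\times n$ integer matrix, and let $d_1,\ldots,d_n$ be positive integers with $d_ib_{ij}=-d_jb_{ji}$. We work in the field $\mathbb F=\mathbb Q(x_1,\ldots,x_{2n})$, with frozen variables $y_i=x_{n+i}$ for $i\in[1,n]$. Each vertex $t$ of the $n$-regular tree carries an extended cluster $\tx_t=(x_{1;t},\ldots,x_{2n;t})$ and a $2n\times n$ matrix $\widetilde B_t=(b_{ij}^t)$. At the root $t_0$ these are $(x_1,\ldots,x_{2n})$ and $\binom{B}{I_n}$. If $t$ and $t'$ are joined by an edge labeled $j\in[1,n]$, then $x_{i;t'}=x_{i;t}$ for $i\neq j$, and
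\begin{equation}\label{eqn:exchange}
x_{j;t}\,x_{j;t'}=M_++M_-,\qquad M_\pm=\prod_{i\neq j}x_{i;t}^{[\pm b_{ij}^t]_+}.
\end{equation}
Moreover $b_{il}^{t'}=-b_{il}^t$ if $j\in\{i,l\}$, and $b_{il}^{t'}=b_{il}^t+[b_{ij}^t]_+[b_{jl}^t]_+-[-b_{ij}^t]_+[-b_{jl}^t]_+$ otherwise. This rule preserves the greatest common divisor of each column. So \emph{every column of $\widetilde B_t$ is a primitive vector}.

Put $\hat y_{j;t}=\prod_{i=1}^{2n}x_{i;t}^{b_{ij}^t}=M_+/M_-$ and $\hat y_j=\hat y_{j;t_0}$. Let $t_k$ be the neighbor of $t_0$ in direction $k$, and set
\[L_t=\ZZ[x_{1;t}^{\pm1},\ldots,x_{2n;t}^{\pm1}],\qquad L=L_{t_0},\qquad \mathcal U=\bigcap_t L_t.\]
The non-zero subtraction-free rational expressions in $\tx_t$ form a semifield $\mathbb F_{>0}$, which by \eqref{eqn:exchange} does not depend on $t$. For ${\bf a},{\bf m}\in\ZZ^n$ we write ${\bf x}^{\bf a}=x_1^{a_1}\cdots x_n^{a_n}$ and $\hat{\bf y}^{\bf m}=\hat y_1^{m_1}\cdots\hat y_n^{m_n}$.

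A cluster monomial is a monomial in $x_{1;t},\ldots,x_{n;t}$ for some $t$. Setting $y_1=\cdots=y_n=1$ turns it into the corresponding cluster monomial of the coefficient-free algebra, and the $F$-polynomial and $g$-vector of the latter are by definition those of the former. We call a cluster variable \emph{non-initial} if it does not specialize to one of $x_1,\ldots,x_n$. It is then enough to prove Theorem \ref{thm:A} with principal coefficients.

\begin{theorem}\label{thm:cluster-facts}
The following statements hold.
\begin{itemize}
\item[(i)] {\rm(Laurent phenomenon, \cite[Theorem 3.1]{FZ02})} All cluster variables lie in $\mathcal U$.
\item[(ii)] {\rm(Separation formula, \cite[Corollary 6.3]{FZ07})} Each cluster monomial has the form $u={\bf x}^{{\bf g}_u}F_u(\hat y_1,\ldots,\hat y_n)$, where ${\bf g}_u\in\ZZ^n$ is its $g$-vector and $F_u$ is its $F$-polynomial.
\item[(iii)] {\rm(Upper bound, \cite[Corollary 1.7, Proposition 1.8]{BFZ05})} Since $\widetilde B_{t_0}$ has full rank, we have $\mathcal U=L\cap L_{t_1}\cap\cdots\cap L_{t_n}$.
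\item[(iv)] {\rm(Compatible bracket, \cite[Theorem 1.4]{GSV03}, \cite[Section 3]{BZ05})} There is a Poisson bracket on $\mathbb F$ such that $\lambda(f,g):=\{f,g\}/(fg)$ satisfies
\[\lambda(x_{i;t},x_{l;t})\in\ZZ,\qquad \lambda(\hat y_{j;t},x_{i;t})=d_j\delta_{ij}\]
for all $t$, all $i,l\in[1,2n]$ and all $j\in[1,n]$.
\end{itemize}
\end{theorem}

The bracket in (iv) is defined by $\lambda(x_i,x_j)=0$, $\lambda(y_j,x_i)=d_j\delta_{ij}$ and $\lambda(y_j,y_i)=d_ib_{ij}$ for $i,j\in[1,n]$. The stated relations are immediate at $t_0$, and the cited results say that mutation preserves them. By the Leibniz rule, $\lambda$ turns products into sums in each argument.

\begin{lemma}[cf.\ {\cite[Section 4]{BFZ05}}]\label{lem:two-charts}
Let $t,t'$ be joined by an edge labeled $j$. Then $L_t\cap L_{t'}$ is the ring generated by $x_{j;t}$, $x_{j;t'}$ and the $x_{i;t}^{\pm1}$ with $i\neq j$. It contains no Laurent monomial in $\tx_t$ with a negative exponent at $x_{j;t}$.
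\end{lemma}

\begin{proof}
Write $f\in L_t$ as $\sum_a c_ax_{j;t}^a$, where the $c_a$ are Laurent polynomials in the other variables. By \eqref{eqn:exchange}, $f\in L_{t'}$ if and only if $(M_++M_-)^{-a}$ divides $c_a$ for every $a<0$. Both claims follow, since $M_++M_-$ is not a unit.
\end{proof}

\section{$\tau$-tilting theory}

A \emph{torsion class} is a subcategory $\mathcal T$ of $\modA$ closed under quotients and extensions. Every module $V$ then has a submodule $V'\in\mathcal T$ with $\Hom_A(\mathcal T,V/V')=0$. We write $\Fac M$ for the category of quotients of finite direct sums of copies of $M$, and $\hom$ for $\dim\Hom_A$.

\begin{theorem}\label{thm:module-facts}
The following statements hold.
\begin{itemize}
\item[(i)] {\rm(\cite[Theorem 1.4]{AR85})} For each $M\in\modA$ there is a linear form $\delta_M$ such that
\[\delta_M(\udim X)=\hom(M,X)-\hom(X,\tau M)\qquad\text{for all }X\in\modA.\]
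\item[(ii)] {\rm(\cite{AS81}; see \cite[Proposition 1.2, Theorem 2.7]{AIR14})} If $M$ is $\tau$-rigid, then $\Fac M$ is a torsion class and $\Ext^1_A(M,\Fac M)=0$. Every functorially finite torsion class equals $\Fac M$ for some $\tau$-rigid $M$.
\end{itemize}
\end{theorem}

If $M$ is $\tau$-rigid and $X\in\Fac M$, then $\Hom_A(X,\tau M)=0$. So for every direct summand $N$ of $M$,
\begin{equation}\label{eqn:delta}
\delta_N(\udim X)=\hom(N,X)\qquad\text{for all }X\in\Fac M.
\end{equation}
For arbitrary modules $M$ and $N$ we also have
\begin{equation}\label{eqn:sum}
\PP(M\oplus N)=\PP(M)+\PP(N).
\end{equation}
Indeed, the direct sum of a quotient of $M$ and a quotient of $N$ is a quotient of $M\oplus N$. Conversely, if $X$ is a quotient of $M\oplus N$ and $X'\subseteq X$ is the image of $M$, then $X/X'$ is a quotient of $N$.

\section{Initial forms and Newton polytopes in cluster algebras}\label{sec:cluster}

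\subsection{Initial forms of cluster monomials}
Fix $k\in[1,n]$. Each Laurent monomial in $\tx_{t_0}$ can be written uniquely as ${\bf x}^{\bf a}\hat{\bf y}^{\bf m}$. We grade $L$ by the lexicographically ordered group $\ZZ^{2n}$, putting
\[\deg({\bf x}^{\bf a}\hat{\bf y}^{\bf m})=\bigl(a_k+(B{\bf m})_k,\ {\bf a},\ (m_i)_{i\neq k}\bigr).\]
The first entry is the exponent of $x_k$ when the monomial is written in $\tx_{t_0}$. Since $b_{kk}=0$, the monomials of degree zero are exactly the powers of $\hat y_k$.

For $0\neq f\in L$, the \emph{initial form} $\ini(f)$ is the non-zero homogeneous component of $f$ of least degree. The first entry of its degree is the least exponent of $x_k$ in $f$, which we denote by $\nu_k(f)$. As $L$ is a domain, $\ini(fg)=\ini(f)\ini(g)$ and $\nu_k(fg)=\nu_k(f)+\nu_k(g)$.

Let $x_k'=x_{k;t_k}$, and let $\Gamma$ be the group of Laurent monomials in the $x_i$ with $i\in[1,2n]\setminus\{k\}$. Then
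\begin{equation}\label{eqn:pp}
\hat y_k\in\Gamma\qquad\text{and}\qquad x_kx_k'\in(1+\hat y_k)\Gamma.
\end{equation}
In particular $x_k'$ is homogeneous. For $p\in\{x_k,x_k'\}$, consider the free abelian group
\[G_p=\{\gamma p^a\mid \gamma\in\Gamma,\ a\in\ZZ\}.\]
Its elements are ratios of homogeneous elements of $L$, so they have a degree. We make four observations.
\begin{itemize}
\item[(a)] \emph{If $\gamma p^a$ has degree zero, it is a power of $\hat y_k$.} Indeed, the first entry of its degree is $\pm a$, so it lies in $\Gamma$.
\item[(b)] \emph{We have $\lambda(\hat y_k,\gamma p^a)=\pm d_ka$.} This follows from Theorem \ref{thm:cluster-facts}(iv) at $t_0$ and \eqref{eqn:pp}.
\item[(c)] \emph{If $\gamma p^a$ is the initial form of a cluster monomial, then $a\geq0$.} By Lemma \ref{lem:two-charts}, the ring $L\cap L_{t_k}$ has homogeneous generators, so it contains the initial forms of its elements. It contains all cluster monomials, and by the same lemma it contains no $\gamma p^a$ with $a<0$.
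\item[(d)] \emph{We have $\lambda(\ini(x_{i;t}),\ini(x_{l;t}))=\lambda(x_{i;t},x_{l;t})$.} The bracket of two monomials of $L$ is a multiple of their product, so the bracket respects the grading. Now compare the components of degree $\deg\ini(f)+\deg\ini(g)$ in the identity $\{f,g\}=cfg$, where $f=x_{i;t}$, $g=x_{l;t}$ and $c\in\ZZ$.
\end{itemize}

\begin{lemma}\label{lem:initial}
For every vertex $t$, the elements $\ini(x_{1;t}),\ldots,\ini(x_{2n;t})$ form a basis of $G_{x_k}$ or of $G_{x_k'}$.
\end{lemma}

\begin{proof}
This is clear at $t_0$. Suppose that the $z_i=\ini(x_{i;t})$ form a basis of $G_p$, where $\{p,p'\}=\{x_k,x_k'\}$. Let $t'$ be the neighbor of $t$ in direction $j$, and put $z_j'=\ini(x_{j;t'})$. With $M_\pm$ as in \eqref{eqn:exchange}, both $\ini(M_+)$ and $\ini(M_-)$ are monomials in the $z_i$ with $i\neq j$. Their ratio is $\eta=\prod_i z_i^{b_{ij}^t}$.

If $\deg\eta\neq0$, then $z_jz_j'$ equals $\ini(M_+)$ or $\ini(M_-)$. So replacing $z_j$ by $z_j'$ gives another basis of $G_p$.

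Now let $\deg\eta=0$. By (a), $\eta$ is a power of $\hat y_k$. The $j$-th column of $\widetilde B_t$ is primitive, so $\eta=\hat y_k^{\pm1}$. For $i\neq j$, (d) gives
\[\lambda(\eta,z_i)=\lambda(\hat y_{j;t},x_{i;t})=0,\]
and hence $z_i\in\Gamma$ by (b). Since $z_1,\ldots,z_{2n}$ is a basis of $G_p$, the $z_i$ with $i\neq j$ form a basis of $\Gamma$, and $z_j\in p^{\pm1}\Gamma$. By (c), $z_j\in p\Gamma$. Finally,
\[z_jz_j'=(1+\eta)\ini(M_-)\in(1+\hat y_k)\Gamma=pp'\Gamma.\]
Thus $z_j'\in p'\Gamma$, and replacing $z_j$ by $z_j'$ gives a basis of $G_{p'}$.
\end{proof}

\begin{lemma}\label{lem:denominator}
If $z$ is a non-initial cluster variable, then $\nu_k(z)\leq0$.
\end{lemma}

\begin{proof}
Suppose that $\nu_k(z)>0$, and put $f=z/x_k$. Then $f$ lies in $L$ and in $L_{t_i}$ for $i\neq k$, because $x_k$ is a unit in these rings. It also lies in $L_{t_k}$, because it involves no negative power of $x_k$. So $f\in\mathcal U$ by Theorem \ref{thm:cluster-facts}(iii).

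Write $z=x_{j;t}$. The product $x_kf=x_{j;t}$ is a unit of $L_t$, so both factors are units of $L_t$. As they lie in $\mathbb F_{>0}$, they are Laurent monomials in $\tx_t$. By Lemma \ref{lem:two-charts}, their exponents at $x_{1;t},\ldots,x_{n;t}$ are non-negative. Therefore one of the two factors involves only frozen variables, and this factor must be $f$. Then $z$ specializes to $x_k$, a contradiction.
\end{proof}

\subsection{Newton polytopes of $F$-polynomials}
Let $\PP\subset\RR^n$ be a polytope. Minimize the linear form $(B{\bf m})_k$ on $\PP$, and then minimize the coordinates $m_i$ with $i\neq k$ one after another, in increasing order of $i$. The resulting face $\mathsf E_k(\PP)$ is a point or a segment parallel to ${\bf e}_k$. Let $\ell_k(\PP)\geq0$ be its length.

\begin{proposition}\label{pro:g}
Let $u$ be a cluster monomial in non-initial cluster variables, and let $\PP=\PP(F_u)$. Then for every $k\in[1,n]$,
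\begin{equation}\label{eqn:g}
({\bf g}_u)_k=-\ell_k(\PP)-\min_{{\bf m}\in\PP}(B{\bf m})_k.
\end{equation}
\end{proposition}

\begin{proof}
Write $u=\sum_{\bf m}c_{\bf m}{\bf x}^{{\bf g}_u}\hat{\bf y}^{\bf m}$, where $F_u=\sum_{\bf m}c_{\bf m}{\bf y}^{\bf m}$. By the definition of the grading, $\ini(u)$ is the sum of the terms with ${\bf m}\in\mathsf E_k(\PP)$, and
\[\nu_k(u)=({\bf g}_u)_k+\min_{{\bf m}\in\PP}(B{\bf m})_k.\]
By Lemma \ref{lem:initial} and (c), $\ini(u)$ equals $\gamma x_k^a$ or $\gamma(x_k')^a$ with $\gamma\in\Gamma$ and $a\geq0$. In the first case $\nu_k(u)=a$, so $a=0$ by Lemma \ref{lem:denominator}. Hence we may assume the second case. By \eqref{eqn:pp}, $\ini(u)\in x_k^{-a}(1+\hat y_k)^a\,\Gamma$. Therefore $\nu_k(u)=-a$ and $\ell_k(\PP)=a$.
\end{proof}

\begin{example}
Let $B=\left(\begin{smallmatrix}0&2&-1\\-2&0&1\\1&-1&0\end{smallmatrix}\right)$. Mutating in the directions $3,1,2$, in this order, produces the cluster variable
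\[u=x_3^{-1}(1+\hat y_3+\hat y_1\hat y_3+\hat y_1\hat y_2\hat y_3+\hat y_1\hat y_2\hat y_3^2).\]
The faces $\mathsf E_1,\mathsf E_2,\mathsf E_3$ of $\PP(F_u)$ are $[{\bf e}_3,{\bf e}_1+{\bf e}_3]$, $[{\bf e}_1+{\bf e}_3,{\bf e}_1+{\bf e}_2+{\bf e}_3]$ and $[0,{\bf e}_3]$. The three minima in \eqref{eqn:g} are $-1,-1,0$, so the formula returns ${\bf g}_u=(0,0,-1)$. Here $\ell_3=1$, although $F_u$ has degree $2$ in $y_3$.
\end{example}

\begin{lemma}[\cite{Cao26b}]\label{lem:tropical}
If the expansions in $L$ of two cluster monomials $u,v$ have the same Newton polytope in $\RR^{2n}$, then $u=v$.
\end{lemma}

\begin{proof}
For ${\bf r}\in\RR^{2n}$ and $0\neq f\in L_t$, let $h^t_{\bf r}(f)$ be the maximum of $\langle-,{\bf r}\rangle$ on the exponent vectors of $f$ in $\tx_t$. This function turns products into sums, so it extends to $\mathbb F^\times$. On $\mathbb F_{>0}$ it turns sums into maxima, since polynomials with positive coefficients add without cancellation. Its restriction to $\mathbb F_{>0}$ is therefore determined by its values on $x_1,\ldots,x_{2n}$. That is, $h^t_{\bf r}=h^{t_0}_{\bf s}$ on $\mathbb F_{>0}$, where $s_i=h^t_{\bf r}(x_i)$.

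It follows that $h^t_{\bf r}(u)=h^t_{\bf r}(v)$ for all $t$ and ${\bf r}$. Choosing $t$ such that $u$ is a monomial in $\tx_t$, we get $v=cu$ with $c\in\ZZ$. By symmetry $c^{-1}\in\ZZ$. Since $u,v\in\mathbb F_{>0}$, we have $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\PP=\PP(F_u)=\PP(F_v)$. Proposition \ref{pro:g} gives ${\bf g}_u={\bf g}_v$. So the expansions of $u$ and $v$ in $L$ have the same Newton polytope, namely $\{({\bf g}_u+B{\bf m},{\bf m})\mid{\bf m}\in\PP\}$. By Lemma \ref{lem:tropical}, $u=v$.
\end{proof}

\section{Torsion classes and Newton polytopes in $\tau$-tilting theory}\label{sec:modules}

\subsection{Newton polytopes of $\tau$-rigid modules}

\begin{lemma}[\cite{Cao25}]\label{lem:fac}
Let $M$ be $\tau$-rigid. If $U\in\Fac M$ and $\PP(U)=\PP(V)$, then $V\in\Fac M$.
\end{lemma}

\begin{proof}
By \eqref{eqn:delta}, every non-zero quotient $X$ of $U$ satisfies $\delta_M(\udim X)=\hom(M,X)>0$. So $\delta_M$ is positive on $\PP(U)\setminus\{0\}$. Choose $V'\subseteq V$ with $V'\in\Fac M$ and $\Hom_A(M,V/V')=0$. Then $\udim(V/V')$ is a point of $\PP(V)=\PP(U)$ at which $\delta_M\leq0$, by Theorem \ref{thm:module-facts}(i). Hence $V=V'$.
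\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Direct summands of $\tau$-rigid modules are $\tau$-rigid. By \eqref{eqn:sum} and Section \ref{sec:polytopes}, we may cancel common summands and assume that $U$ and $V$ have no indecomposable summand in common. Then every composite $U\to V\to U$ lies in the radical $J$ of $\End_A(U)$.

By Lemma \ref{lem:fac}, $V\in\Fac U$ and $U\in\Fac V$. So $U$ is the sum of the images of these composites, and $U=JU$. Since $J$ is nilpotent, $U=0$. Then $V\in\Fac U$ is zero as well.
\end{proof}

\subsection{Newton polytopes of left finite multi-semibricks}

\begin{lemma}[{\cite[Section 2]{Asa20}}]\label{lem:brick}
Let $C$ be an indecomposable summand of a multi-semibrick $U$, and let $X\in\tors U$. Then every non-zero map $f\colon X\to C$ is surjective, and its kernel lies in $\tors U$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the class of those $X\in\tors U$ for which the statement holds. It contains the indecomposable summands of $U$, and it is closed under quotients. It remains to see that it is closed under extensions. Suppose that $X'$ and $X/X'$ lie in $\mathcal C$, and let $f\colon X\to C$ be non-zero. If $f(X')=0$, then the induced map $\bar f\colon X/X'\to C$ is surjective, and $\ker f$ is an extension of $\ker\bar f$ by $X'$. Otherwise $f|_{X'}$ is surjective, and $\ker f$ is an extension of $X/X'$ by $\ker(f|_{X'})$. In both cases $f$ is surjective and $\ker f\in\tors U$.
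\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Write $\mathcal T=\tors U=\Fac M$ with $M$ $\tau$-rigid. By Lemma \ref{lem:fac}, $V\in\tors U$, and by symmetry $U\in\tors V$. So $\tors V=\mathcal T$, and Lemma \ref{lem:brick} applies to every indecomposable summand of $U\oplus V$. Also $\udim U=\udim V$, since this is the largest point of the common polytope in the componentwise order.

Let $C$ be an indecomposable summand of $U\oplus V$. Since $C\in\Fac M$, there is a non-zero map $f\colon N\to C$ from an indecomposable summand $N$ of $M$.

\emph{Claim:} if $C'$ is an indecomposable summand of $U\oplus V$ and $g\colon N\to C'$ is non-zero, then $C'\cong C$.

By Lemma \ref{lem:brick}, $K=\ker f$ lies in $\mathcal T$. Suppose that $g(K)\neq0$. By the same lemma, $g|_K$ is surjective with kernel in $\mathcal T$. Since $\Ext^1_A(N,\mathcal T)=0$, there is a map $e\colon N\to K$ with $ge=g$. As $K\neq N$ and $N$ is indecomposable, $e$ is a nilpotent endomorphism of $N$. Then $g=ge^r=0$ for large $r$, a contradiction. So $\ker f\subseteq\ker g$, and equality holds by symmetry. Both maps are surjective, and the claim follows.

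Let $a,b\geq0$ be the multiplicities of $C$ in $U$ and $V$. The claim and \eqref{eqn:delta} give
\[a\hom(N,C)=\delta_N(\udim U)=\delta_N(\udim V)=b\hom(N,C).\]
Hence $a=b$ for every $C$, and $U\cong V$.
\end{proof}

\end{document}
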